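\documentclass[a4paper,11pt]{amsart}
\usepackage{mathtools,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\wt}[1]{\lvert #1\rvert}

\keywords{Kaneko-Tsumura multiple zeta function, multiple zeta values, records}
\subjclass[2020]{11M32, 60G70}

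\title[Records and the sum formula for $\eta$-values]
{Records and the sum formula for multiple zeta functions of Kaneko-Tsumura type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yamamoto proved a sum formula for the values $\eta(\bk;\bl)$ of the
multiple zeta function of Kaneko-Tsumura type at positive integers.
We give a short proof by double counting: both sides are the same expectation,
taken over the simultaneous records of two sequences of exponential random variables.
We also show, by an elementary induction on power series in two variables,
that each $\eta(\bk;\bl)$ is an integer linear combination of multiple zeta values
of the expected weight.
\end{abstract}

\maketitle

\section{Introduction}
In \cite[\S5]{KT}, Kaneko and Tsumura attached to the multiple polylogarithm
\begin{equation}\label{eq:Li}
\Li_{\bs}(z_1,\ldots,z_r)\coloneqq\sum_{0=n_0<n_1<\cdots<n_r}\
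\prod_{j=1}^r\frac{z_j^{n_j-n_{j-1}}}{n_j^{s_j}}
\end{equation}
the zeta function
\begin{equation}\label{eq:eta}
\eta(\bs';\bs)\coloneqq\int_{\R_{>0}^r}
\frac{\Li_{\bs'}(1-e^{T_1},\ldots,1-e^{T_r})}{(1-e^{T_1})\cdots(1-e^{T_r})}
\prod_{j=1}^r\frac{t_j^{s_j-1}}{\Gamma(s_j)}\,dt_j,
\end{equation}
where $T_j=t_j+\cdots+t_r$. They took the entries of $\bs'$ to be nonpositive integers.
Yamamoto \cite{Y} removed this restriction and studied the values at positive integers.
His main result \cite[Theorem 4.4]{Y} is the sum formula
\begin{equation}\label{eq:main}
\sum_{\substack{k_1+\cdots+k_r=k\\ l_1+\cdots+l_r=l\\ k_j,\,l_j\ge1}}\eta(\bk;\bl)
=\sum_{\substack{m_1>\cdots>m_r>0\\
0<a_1\le\cdots\le a_{k-r}\le m_1\\ 0<b_1\le\cdots\le b_{l-r}\le m_1}}
\frac{1}{m_1^2\cdots m_r^2\,a_1\cdots a_{k-r}\,b_1\cdots b_{l-r}}
\end{equation}
for $k,l\ge r\ge1$. The right side is a finite sum of multiple zeta values.

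The proof in \cite{Y} starts from a symmetric integral for $\eta(\bk;\bl)$.
It converts this into an integral over two simplices, forms a generating function
in $2r$ variables, specializes it, integrates successively, and expands
the two beta functions that remain. For $r=1$, Kawasaki and Ohno \cite{KO} gave
a combinatorial proof of the consequence $\eta(k;l)=\eta(l;k)$.
We know of no second proof of \eqref{eq:main} for general $r$.

\bigskip

The purpose of this paper is to prove \eqref{eq:main} by counting.
Take two independent sequences of exponential random variables, and consider
$r$ times at which both sequences set a record. Sorting such configurations by the
record \emph{values} gives the left side of \eqref{eq:main}, and sorting them by the
record \emph{times} gives the right side. The factor $1/(m_1^2\cdots m_r^2)$ is the
probability that $m_1,\ldots,m_r$ are simultaneous records, and the sums over the $a_i$
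and the $b_i$ are normalized moments of the two maxima.

We keep from \cite{Y} the symmetric integral, which we derive again, and the
geometric series for its kernel. All the later steps are replaced by a count of
orderings. No generating function, beta function or iterated integration occurs,
and the only integral to be evaluated is $\int_0^\infty v^pe^{-av}dv$.
The probabilistic ingredients are classical (see Remark \ref{rem:credit})
and are proved here. Our contribution is the identification of
$\eta(\bk;\bl)$ with a statistic of simultaneous records.

We also give direct proofs of the two other general results of \cite{Y} on the
function \eqref{eq:eta}. The first \cite[Theorem 4.1]{Y} says that each $\eta(\bk;\bl)$
is a $\Q$-linear combination of multiple zeta values. It was deduced, following Panzer,
from Brown's theorem on the periods of $\mathfrak M_{0,n}$ \cite{Br}.
Our proof does not use that theorem, and it gives the weight and integer coefficients.
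The second \cite[Proposition 2.5]{Y} says that $\eta(\bs';\bs)$ is entire and symmetric.

\bigskip

In \S2 we derive the symmetric integral, and in \S3 we interpret it by records.
The sum formula follows in \S4. The rest of the paper is not needed for it:
\S5 treats the individual values, and Appendix A the analytic continuation.

\section{An integral for $\eta(\bk;\bl)$}

By an \emph{index} of depth $r$ we mean $\bk=(k_1,\ldots,k_r)\in\Z_{>0}^r$;
its \emph{weight} is $\wt{\bk}=k_1+\cdots+k_r$.
Throughout, $U_j=u_j+\cdots+u_r$ and $T_j=t_j+\cdots+t_r$.

Let $\Re(s_j)>0$ and $|z_j|<1$. Insert
$n_j^{-s_j}=\Gamma(s_j)^{-1}\int_0^\infty e^{-n_ju_j}u_j^{s_j-1}du_j$ in \eqref{eq:Li}.
Since $\sum_j n_ju_j=\sum_j(n_j-n_{j-1})U_j$, the sum becomes a product of
geometric series, and
\begin{equation}\label{eq:Li_int}
\frac{\Li_{\bs}(\bz)}{z_1\cdots z_r}
=\int_{\R_{>0}^r}\prod_{j=1}^r\frac{u_j^{s_j-1}}{\Gamma(s_j)}\frac{du_j}{e^{U_j}-z_j}.
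\end{equation}
The right side is holomorphic for $z_j\in\C\setminus[1,\infty)$, so it is the
continuation meant in \eqref{eq:eta}. Setting $z_j=1-e^{T_j}$, we get, for indices
$\bk,\bl$ of depth $r\ge 1$,
\begin{equation}\label{eq:eta_int}
\eta(\bk;\bl)=\int_{\R_{>0}^{2r}}\prod_{j=1}^r
\frac{u_j^{k_j-1}}{(k_j-1)!}\,\frac{t_j^{l_j-1}}{(l_j-1)!}\,
\frac{du_j\,dt_j}{e^{U_j}+e^{T_j}-1}.
\end{equation}
In \eqref{eq:eta_int} and in \S\S3--4 all terms are nonnegative, so sums and integrals
may be interchanged freely. The finiteness of \eqref{eq:eta_int} will come out of
Theorem \ref{thm:sum}.

\section{Special values and records}

Let $X_1,X_2,\ldots$ and $Y_1,Y_2,\ldots$ be independent random variables, each with
density $e^{-x}$ on $x>0$, and put $X_0=Y_0=0$. Ties have probability zero and are ignored.

\begin{defn}
An integer $m\ge1$ is a \emph{record} of $X$ if $X_m>X_i$ for all $i<m$.
For a sequence of integers $\bfm=(m_1>\cdots>m_r>m_{r+1}=0)$, put $R_\bfm(X)=1$ if
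$m_1,\ldots,m_r$ are all records of $X$, and $R_\bfm(X)=0$ otherwise.
(Other records may lie between them.) Define $R_\bfm(Y)$ in the same way.
\end{defn}

\begin{prop}\label{prop:values}
For indices $\bk,\bl$ of depth $r$, the value $\eta(\bk;\bl)$ equals
\[\sum_{\bfm}\E\Biggl[R_\bfm(X)R_\bfm(Y)\prod_{j=1}^r
\frac{(X_{m_j}-X_{m_{j+1}})^{k_j-1}}{(k_j-1)!}\,
\frac{(Y_{m_j}-Y_{m_{j+1}})^{l_j-1}}{(l_j-1)!}\Biggr].\]
\end{prop}
\begin{proof}
Put $u_j=X_{m_j}-X_{m_{j+1}}$, so that $X_{m_j}=U_j$, and put $g_j=m_j-m_{j+1}-1$.
We have $R_\bfm(X)=1$ exactly when, for every $j$, the increment $u_j$ is positive and the
$g_j$ terms $X_i$ with $m_{j+1}<i<m_j$ are less than $U_j$.
Hence the law of $(u_1,\ldots,u_r)$, restricted to this event, has density
$\prod_j e^{-U_j}(1-e^{-U_j})^{g_j}$ on $\R_{>0}^r$.
Multiply by the corresponding density for $Y$ and sum over $\bfm$, that is, over all
$g_1,\ldots,g_r\ge0$. The result is \eqref{eq:eta_int}, because
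\[\sum_{g\ge0}e^{-U}(1-e^{-U})^g\,e^{-T}(1-e^{-T})^g=\frac{1}{e^U+e^T-1}.\qedhere\]
\end{proof}

Next we hold the times $\bfm$ fixed. For $p\ge0$ write
\[h_p(n)\coloneqq\sum_{0<a_1\le\cdots\le a_p\le n}\frac1{a_1\cdots a_p}
=\sum_{\substack{p_1+\cdots+p_n=p\\ p_a\ge0}}\frac{1}{1^{p_1}2^{p_2}\cdots n^{p_n}}.\]

\begin{lem}\label{lem:times}
For every $\bfm$ and every integer $p\ge0$,
\[\E\biggl[R_\bfm(X)\frac{X_{m_1}^p}{p!}\biggr]=\frac{h_p(m_1)}{m_1\cdots m_r}.\]
\end{lem}
\begin{proof}
Let $n=m_1$. An ordering of $X_1,\ldots,X_n$ is specified by choosing, for each $i$,
the rank of $X_i$ among $X_1,\ldots,X_i$. Exactly one of these $i$ choices makes $i$ a record.
So $R_\bfm(X)=1$ for exactly $n!/(m_1\cdots m_r)$ orderings.

Fix one of them. List $X_1,\ldots,X_n,0$ in decreasing order, and let $v_1,\ldots,v_n$ be
the successive gaps. This linear substitution is unimodular. We have
$X_1+\cdots+X_n=v_1+2v_2+\cdots+nv_n$, and $X_n=v_1+\cdots+v_n$ since $n$ is a record.
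By the multinomial theorem, the ordering contributes
\[\int_{\R_{>0}^n}\frac{(v_1+\cdots+v_n)^p}{p!}\prod_{a=1}^n e^{-av_a}dv_a
=\sum_{p_1+\cdots+p_n=p}\ \prod_{a=1}^n\frac1{a^{p_a+1}}=\frac{h_p(n)}{n!}.\]
Multiplying by the number of orderings gives the lemma.
\end{proof}

\begin{rem}\label{rem:credit}
The two halves of this proof are R\'enyi's arguments on records \cite{R2} and on
exponential order statistics \cite{R1}. Simultaneous records are known in probability
as complete or dominating records; see \cite{FKP}.
Kuba and Panholzer \cite{KP} related the moments of the maximum of exponential variables
to the values of the Arakawa-Kaneko zeta function. Duchamps, Pitman and Tang \cite{DPT}
studied other connections between records and multiple zeta values.
\end{rem}

\section{The sum formula}

Write $I(k,r)$ for the set of indices with weight $k$ and depth $r$.
The following statement is \eqref{eq:main}.

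\begin{thm}[{\cite[Theorem 4.4]{Y}}]\label{thm:sum}
For all integers $k,l\ge r\ge1$,
\begin{equation}\label{eq:sum}
\sum_{\bk\in I(k,r)}\sum_{\bl\in I(l,r)}\eta(\bk;\bl)
=\sum_{m_1>\cdots>m_r>0}\frac{h_{k-r}(m_1)\,h_{l-r}(m_1)}{m_1^2\cdots m_r^2}<\infty.
\end{equation}
\end{thm}
\begin{proof}
Sum Proposition \ref{prop:values} over $\bk$ and $\bl$. The increments add up to $X_{m_1}$
and $Y_{m_1}$. By the multinomial theorem and the independence of $X$ and $Y$,
the left side of \eqref{eq:sum} is therefore
\[\sum_\bfm\E\biggl[R_\bfm(X)\frac{X_{m_1}^{k-r}}{(k-r)!}\biggr]\,
\E\biggl[R_\bfm(Y)\frac{Y_{m_1}^{l-r}}{(l-r)!}\biggr].\]
By Lemma \ref{lem:times} this is the right side. It converges because
$h_p(m)\le(1+\log m)^p$.
\end{proof}

\begin{rem}
Sorting the terms on the right of \eqref{eq:main} by the relative order of the
variables, with ties allowed, writes it as a sum of multiple zeta values
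\[\zeta(c_1,\ldots,c_d)=\sum_{0<n_1<\cdots<n_d}n_1^{-c_1}\cdots n_d^{-c_d}\qquad(c_d\ge2)\]
of weight $k+l$. This is the sum denoted in \cite{Y} by
\[\zeta\bigl((\underbrace{2,\ldots,2}_r)\circledast
(\underbrace{1,\ldots,1}_{k-r},0)^\star\circledast
(\underbrace{1,\ldots,1}_{l-r},0)^\star\bigr).\]
In that notation the three last entries belong to the common largest variable $m_1$,
the operation $\star$ splits each $\le$ into $<$ and $=$, and $\circledast$ interleaves
the three chains below $m_1$.
\end{rem}

\begin{ex}
\begin{enumerate}
\item Let $N$ be the number of simultaneous records of $X$ and $Y$. For $k=l=r$ the proof reads
\[\eta(\underbrace{1,\ldots,1}_r;\underbrace{1,\ldots,1}_r)=\E\binom Nr
=\zeta(\underbrace{2,\ldots,2}_r).\]
\item For $(k,l,r)=(3,2,2)$, the four positions of $a_1$ relative to $m_2<m_1$ give
\[\eta(2,1;1,1)+\eta(1,2;1,1)=\zeta(1,2,2)+\zeta(3,2)+\zeta(2,1,2)+\zeta(2,3).\]
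\end{enumerate}
\end{ex}

\section{Individual values and multiple zeta values}

Let $\calZ_w$ be the $\Z$-span of the multiple zeta values of weight $w$, with
$\calZ_0=\Z$ and $\calZ_1=0$. For an index $\ba$ put $\Li_\ba(y)=\Li_\ba(y,\ldots,y)$,
and put $\Li_\varnothing=1$. We use the standard expression of $\Li_\ba(y)$ as an iterated
integral of $dy/y$ and $dy/(1-y)$. By the shuffle product, $\Li_\ba\Li_\bb$ is a finite sum
of such functions of weight $\wt\ba+\wt\bb$, and $\calZ_v\calZ_w\subset\calZ_{v+w}$.

\begin{thm}\label{thm:MZV}
For indices $\bk,\bl$ of the same depth, $\eta(\bk;\bl)\in\calZ_{\wt\bk+\wt\bl}$.
\end{thm}

We work with power series in $x,y$ that converge for $|x|,|y|<1$. Put
\[\alpha=\frac{x}{1-x},\qquad\beta=\frac{y}{1-y},\qquad\gamma=\frac{xy}{1-xy},\]
so that
\begin{equation}\label{eq:abc}
\alpha\beta=\gamma(1+\alpha+\beta).
\end{equation}
Let $\theta_x=x\partial_x$ and $\theta_y=y\partial_y$. Let $P$ be the termwise operator
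with $P(x^my^n)=x^my^n/m$ for $m>0$ and $P(y^n)=0$, and define $Q$ by exchanging
$x$ and $y$. Then $\theta_xPf=P\theta_xf=f-f(0,y)$. Moreover $P$ commutes with $\theta_y$
and with multiplication by series in $y$ alone.

\begin{defn}
Put $W_{-1}=0$ and $W_0=\Z$. For $n\ge1$, let $W_n$ be the additive group of series $f$
such that $f(0,0)=0$ and
\begin{equation}\label{eq:W}
\theta_xf=f_1+\alpha f_2+\gamma f_3,\qquad\theta_yf=f_4+\beta f_5+\gamma f_3
\end{equation}
for some $f_1,\ldots,f_5\in W_{n-1}$.
\end{defn}

Note that \eqref{eq:W} also holds for $n=0$. The group $W_n$ is stable under exchanging
$x$ and $y$. Setting $x=0$ in \eqref{eq:W} shows, by induction, that it is stable
under $f\mapsto f(0,y)$.

\begin{lem}\label{lem:closure}
If $f\in W_n$, then $P(f)$, $P(\alpha f)$, $P(\gamma f)$, $Q(f)$, $Q(\beta f)$ and
$Q(\gamma f)$ belong to $W_{n+1}$.
\end{lem}
\begin{proof}
By symmetry we need only treat $P$. We use induction on $n$, starting from the trivial
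case $n=-1$. The three series vanish at the origin, and $\theta_x$ sends them to
$f-f(0,y)$, $\alpha f$ and $\gamma f$. From \eqref{eq:W} we get
\begin{align*}
\theta_yP(f)&=P(f_4)+\beta P(f_5)+P(\gamma f_3),\\
\theta_yP(\alpha f)&=P(\alpha f_4)+\beta P(\alpha f_5)+P(\alpha\gamma f_3),\\
\theta_yP(\gamma f)-\gamma f&=P(\gamma(f_4-f_1))+\beta P(\gamma f_5)-P(\alpha\gamma f_2).
\end{align*}
The last line uses $\theta_y(\gamma f)=\theta_x(\gamma f)+\gamma(\theta_y-\theta_x)f$,
which holds because $\gamma$ depends only on $xy$. By \eqref{eq:abc},
\[P(\alpha\gamma g)=\beta P(\alpha g)-\beta P(\gamma g)-P(\gamma g).\]
Hence the induction hypothesis puts all three right sides in $W_n+\beta W_n$,
as \eqref{eq:W} requires.
\end{proof}

To pass to $x=y=1$ we need the usual shuffle regularization (cf.\ \cite{IKZ}).
Put $L(y)=-\log(1-y)$.

\begin{lem}\label{lem:reg}
For each index $\ba$ there is a real polynomial $\rho$ with $\rho(0)\in\calZ_{\wt\ba}$
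such that $\Li_\ba(y)=\rho(L(y))+o(1)$ as $y\uparrow1$.
\end{lem}
\begin{proof}
If $\ba=\{1\}^q$ consists of $q\ge0$ ones, then $\Li_\ba=L^q/q!$. Otherwise
$\ba=(b_1,\ldots,b_{d-1},b_d+1,\{1\}^q)$ for a nonempty index $\bb=(b_1,\ldots,b_d)$, and
\[\Li_\ba(y)=\int_0^y\frac{(L(y)-L(t))^q}{q!}\,\Li_\bb(t)\,\frac{dt}t.\]
For $y<t<1$ the integrand is at most $L(t)^{q+d}/t$ in absolute value, so replacing the
upper limit by $1$ costs $o(1)$. This gives a polynomial in $L(y)$ with constant term
$(-1)^q\int_0^1\Li_{\{1\}^q}(t)\Li_\bb(t)\,dt/t$, which lies in $\calZ_{\wt\ba}$
by the shuffle product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MZV}]
Put $w=\wt\bk+\wt\bl$, and define $Hf=P(\alpha f)$, $Vf=Q(\beta f)$ and $Df=QP(\gamma f)$.
By Lemma \ref{lem:closure},
\[F\coloneqq DH^{k_1-1}V^{l_1-1}\cdots DH^{k_r-1}V^{l_r-1}(1)\in W_w.\]
With $x=1-e^{-U}$ and $y=1-e^{-T}$, the operators $H$ and $V$ are integration from $0$
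in $U$ and in $T$, and \eqref{eq:abc} gives $Df=HV\bigl(f/(e^U+e^T-1)\bigr)$.
By Cauchy's formula for repeated integration, $F(x,y)$ is the part of the integral
\eqref{eq:eta_int} where $U_1<U$ and $T_1<T$. Thus
\[\eta(\bk;\bl)=\lim_{x\uparrow1}\lim_{y\uparrow1}F(x,y),\]
and both limits are finite.

For $f\in W_n$ with $n\ge1$, integrating \eqref{eq:W} gives
\[f(0,y)=Q\bigl(f_4(0,y)+\beta f_5(0,y)\bigr),\qquad
f=f(0,y)+P(f_1+\alpha f_2+\gamma f_3).\]
By induction, $f(0,y)$ is a $\Z$-linear combination of the $\Li_\ba(y)$ with $\wt\ba=n$,
and $f$ is a $\Z$-linear combination of products $G(x,y)\Li_\ba(y)$, where $G$ is obtained
from $1$ by $n-\wt\ba$ operations $g\mapsto P(\lambda g)$ with $\lambda\in\{1,\alpha,\gamma\}$.
Such a $G$ is a power series in $x$ and $xy$, convergent for $|x|,|xy|<1$.
So $G(x,y)=G(x,1)+O(1-y)$ for fixed $0<x<1$. Since $\gamma=\alpha$ at $y=1$,
the function $G(x,1)$ is either $0$ or some $\Li_\bb(x)$ with $\wt\bb=n-\wt\ba$.

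Apply this to $F$ and use Lemma \ref{lem:reg}. A polynomial in $L(y)$ that has a finite
limit as $y\uparrow1$ equals its constant term. Hence
\[\lim_{y\uparrow1}F(x,y)=\sum_{\wt\bb\le w}c_\bb\Li_\bb(x)
\qquad\text{with } c_\bb\in\calZ_{w-\wt\bb}.\]
The same argument for $x\uparrow1$ yields
$\eta(\bk;\bl)\in\sum_{v=0}^w\calZ_{w-v}\calZ_v\subset\calZ_w$.
\end{proof}

\begin{rem}
With rational coefficients, the statement about the weight is due to Ito and Sato;
see \cite[Remark 4.2]{I} and the account in \cite[\S2]{N}. The method described there
removes variables one by one from hyperlogarithms in $r$ variables, whereas two variables
suffice above for every depth. The elements of $W_n$ are iterated integrals on
$\mathfrak M_{0,5}$. Lemma \ref{lem:closure} and the decomposition into products
$G\cdot\Li_\ba$ are elementary forms of facts from the theories of Brown \cite{Br}
and of Oi and Ueno \cite{OU}. The proof gives an algorithm, but not the closed formula
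asked about in \cite[Remark 4.2]{Y}.
\end{rem}

\appendix
\section{Continuation of $\eta(\bs';\bs)$ to complex variables}

The next result is proved in \cite[\S2]{Y} with contour integrals.
The classical device of integrating a Mellin transform by parts is enough.

\begin{prop}
The function $\Li_{\bs'}(\bz)$ extends holomorphically to
$\C^r\times(\C\setminus[1,\infty))^r$. The integral \eqref{eq:eta} converges for
$\bs'\in\C^r$ and $\Re(s_j)>0$. It extends to an entire function on $\C^{2r}$, and
$\eta(\bs';\bs)=\eta(\bs;\bs')$.
\end{prop}
\begin{proof}
Suppose that $g$ is smooth on $[0,\infty)^d$ and decays exponentially, together with all its
derivatives. For $\Re(s_j)>0$ put
\[Mg(\bs)=\int_{\R_{>0}^d}g(u)\prod_{j=1}^d\frac{u_j^{s_j-1}}{\Gamma(s_j)}\,du_j.\]
Integration by parts gives $Mg(\bs)=M(-\partial_jg)(s_1,\ldots,s_j+1,\ldots,s_d)$,
and iterating this continues $Mg$ to $\C^d$. Consider
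\[g_\bz(u)=\prod_{j=1}^r\frac1{e^{U_j}-z_j},\qquad
K(u,t)=\prod_{j=1}^r\frac1{e^{U_j}+e^{T_j}-1}.\]
We have $0<K\le e^{-(U_1+T_1)/2}$. Each derivative of $K$ is $K$ times a polynomial in the
quantities $e^{U_j}/(e^{U_j}+e^{T_j}-1)$ and $e^{T_j}/(e^{U_j}+e^{T_j}-1)$,
which lie in $(0,1]$. So $MK$ is entire. The same reasoning applies to $g_\bz$,
locally uniformly in $\bz$, since $e^{U_j}/(e^{U_j}-z_j)$ is bounded.
By \eqref{eq:Li_int}, $z_1\cdots z_r\,Mg_\bz(\bs')$ is the required continuation of
$\Li_{\bs'}(\bz)$.

For $z_j=1-e^{T_j}$ we have $g_\bz(u)=K(u,t)$. After sufficiently many integrations by parts
in the $u_j$, \eqref{eq:eta} is thus an absolutely convergent $2r$-fold integral,
equal to $MK(\bs',\bs)$. The symmetry follows from $K(u,t)=K(t,u)$.
\end{proof}

\begin{thebibliography}{DPT}

\bibitem[Br]{Br}
F.~C.~S.~Brown, Multiple zeta values and periods of moduli spaces
$\overline{\mathfrak M}_{0,n}$,
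\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} (4) \textbf{42} (2009), 371--489.

\bibitem[DPT]{DPT}
J.-J.~Duchamps, J.~Pitman and W.~Tang,
Renewal sequences and record chains related to multiple zeta sums, arXiv:1707.07776.

\bibitem[FKP]{FKP}
M.~Falk, A.~Khorrami and S.~A.~Padoan,
On multivariate records from random vectors with independent components, arXiv:1707.08065.

\bibitem[IKZ]{IKZ}
K.~Ihara, M.~Kaneko and D.~Zagier,
Derivation and double shuffle relations for multiple zeta values,
\emph{Compos. Math.} \textbf{142} (2006), 307--338.

\bibitem[I]{I}
K.~Ito, Analytic continuation of multi-variable Arakawa-Kaneko zeta function for positive
indices and its values at positive integers,
\emph{Funct. Approx. Comment. Math.} \textbf{65} (2021), 237--254.

\bibitem[KT]{KT}
M.~Kaneko and H.~Tsumura, Multi-poly-Bernoulli numbers and related zeta functions,
\emph{Nagoya Math. J.} \textbf{232} (2018), 19--54.

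\bibitem[KO]{KO}
N.~Kawasaki and Y.~Ohno, Combinatorial proofs of identities for special values of
Arakawa-Kaneko multiple zeta functions, \emph{Kyushu J. Math.} \textbf{72} (2018), 215--222.

\bibitem[KP]{KP}
M.~Kuba and A.~Panholzer,
A note on harmonic number identities, Stirling series and multiple zeta values,
arXiv:1807.00711.

\bibitem[N]{N}
K.~Nishibiro, On generalization of duality formulas for the Arakawa-Kaneko type zeta
functions, arXiv:2310.07318.

\bibitem[OU]{OU}
S.~Oi and K.~Ueno, KZ equation on the moduli space $\mathcal M_{0,5}$ and the harmonic
product of multiple polylogarithms, arXiv:0910.0718.

\bibitem[R1]{R1}
A.~R\'enyi, On the theory of order statistics,
\emph{Acta Math. Acad. Sci. Hungar.} \textbf{4} (1953), 191--231.

\bibitem[R2]{R2}
A.~R\'enyi, Th\'eorie des \'el\'ements saillants d'une suite d'observations,
\emph{Ann. Fac. Sci. Univ. Clermont-Ferrand} \textbf{8} (1962), 7--13.

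\bibitem[Y]{Y}
S.~Yamamoto, Multiple zeta functions of Kaneko-Tsumura type and their values at positive
integers, \emph{Kyushu J. Math.} \textbf{76} (2022), no.~2; arXiv:1607.01978.

\end{thebibliography}

\end{document}
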